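\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\R}{\mathcal{R}}

\title{{\bf Dichotomies for $k$-Vertex-Critical $(P_5,H)$-Free Graphs with $k$ Fixed}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For each fixed $k\ge5$, Cameron, Goedgebeur, Huang and Shi determined the four-vertex graphs $H$ for which only finitely many $(P_5,H)$-free graphs are $k$-vertex-critical, and they asked about five-vertex graphs. We answer their question for every five-vertex graph and every $k\ge5$. The hardest case is $H=K_5$: we prove that, with finitely many exceptions, the vertex-critical $(P_5,K_5)$-free graphs form a single known sequence of 5-chromatic circulants. We also obtain the dichotomy for graphs $H$ of any order, for each $k\ge5$ when $H$ is $K_4$-free, and for each $k\ge5$ other than 7 and 8 when $H$ has no universal vertex.
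\end{abstract}

\section{Introduction}

Graphs are finite and simple, and containment always refers to induced subgraphs. A graph is {\em $(H_1,H_2)$-free} if it contains neither $H_1$ nor $H_2$. We write $P_t$, $C_t$ and $K_t$ for the path, cycle and complete graph of order $t$, $\overline G$ for the complement of $G$, and $G+H$ for a disjoint union. A vertex adjacent to all others is {\em universal}. A graph of chromatic number $k$ is {\em $k$-vertex-critical} if deleting any vertex lowers its chromatic number. When a hereditary class has finitely many such graphs, searching for them decides $(k-1)$-colorability in polynomial time and certifies every negative answer.

For $k\le4$ there are finitely many $k$-vertex-critical $P_5$-free graphs~\cite{BHS,MM}. For $k\ge5$ there are infinitely many~\cite{HMRSV}. Let $C(p,n)$ be the graph on $\mathbb Z_p$ in which two vertices are adjacent when their circular distance is at least $n$, and put $G(q,j)=C(jq+1,q)$.

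\begin{theorem}[\cite{HMRSV} for $j=4$, \cite{CH} in general]\label{thm:CH}
For $j\ge4$ and $q\ge1$, the graph $G(q,j)$ is $(j+1)$-vertex-critical and $(2P_2,P_1+K_3)$-free.
\end{theorem}

\begin{theorem}[Cameron, Goedgebeur, Huang and Shi~\cite{CGHS}]\label{thm:CGHS}
For each $k\ge5$, the only four-vertex graphs $H$ admitting infinitely many $k$-vertex-critical $(P_5,H)$-free graphs are $2P_2$ and $P_1+K_3$.
\end{theorem}

The five-vertex problem posed in~\cite{CGHS} has mostly been studied one or two graphs at a time; see for instance~\cite{BH,CGH,J,XJGH}. The closest work to ours is that of Beaton and Cameron~\cite{BC}. They showed that for bipartite $H$ and $k\ge5$ the number is finite exactly when $H$ is $2P_2$-free. They also proved finiteness when $H$ is a complete bipartite graph plus an edge, and infiniteness when $H=\overline{C_m}$ and $k>m$. Their paper leaves three five-vertex graphs open: $\overline{P_3+2P_1}$, $K_5-e$ and $K_5$. In a related direction, Rz\k{a}\.zewski~\cite{Rz} proved finiteness for $(P_4+sP_1)$-free graphs.

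\subsection{Our Contributions}

We settle the five-vertex problem for each value of $k$.

\begin{theorem}\label{thm:five}
Let $k\ge5$ and let $H$ have five vertices. The number of $k$-vertex-critical $(P_5,H)$-free graphs is infinite precisely in the following cases:
\begin{itemize}[nosep]
\item $H$ contains $2P_2$ or $P_1+K_3$;
\item $H=C_5$ and $k\ge6$;
\item $H=K_5$ and $k=5$.
\end{itemize}
\end{theorem}

The case $H=K_5$ follows from a structure theorem that covers all chromatic numbers at once.

\begin{theorem}\label{thm:K5}
All but finitely many vertex-critical $(P_5,K_5)$-free graphs are of the form $G(q,4)$.
\end{theorem}

Our last result has no bound on the order of $H$. Let $\R_j$ be the class of proper induced subgraphs of the graphs $G(q,j)$, $q\ge1$.

\begin{theorem}\label{thm:general}
Let $k\ge5$. Suppose that $H$ is $K_4$-free, or that $H$ has no universal vertex and $k\notin\{7,8\}$. Then there are finitely many $k$-vertex-critical $(P_5,H)$-free graphs if and only if $H\in\R_4\cap\R_5\cap\dots\cap\R_{k-1}$.
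\end{theorem}

For example, the number is finite for $\overline{C_6}$ exactly when $k\le6$, and for $\overline{C_7}$ exactly when $k\le7$. Some hypothesis on $H$ is necessary, since $K_5\notin\R_4$ although the number is finite for $k\ge6$.

The method is to compare the colorings of $G-v$ for many vertices $v$, arranged so that each color class changes monotonically. Section~\ref{sec:pre} collects basic tools. Section~\ref{sec:new} develops the method and proves Theorem~\ref{thm:K5}. Section~\ref{sec:class} derives Theorems~\ref{thm:five} and~\ref{thm:general}.

\section{Preliminaries}\label{sec:pre}

We write $u\sim v$ for adjacency. Two sets are {\em complete} ({\em anticomplete}) to each other if all (no) edges between them are present. A vertex outside $X$ is {\em mixed} on $X$ if it has a neighbor and a nonneighbor in $X$. A set is {\em homogeneous} if no vertex is mixed on it. A graph is {\em prime} if each homogeneous set has at most one vertex or is the whole vertex set. An {\em antihole} is the complement of a cycle of length at least four.

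Let $R_j(n)$ be the graph on $\{1,\dots,n\}$ in which $h<l$ are nonadjacent exactly when $l-h>1$ and $l-h\equiv0,1\pmod j$. Giving the vertex $hq$ the label $h+1$ shows that $G(q,j)$ is $R_j(jq+1)$ with an edge added between its first and last vertices; this is the description used in~\cite{CH}. So $\R_j$ consists of the induced subgraphs of the graphs $R_j(n)$.

\begin{lemma}[Folklore]\label{lem:mixed}
In a $P_5$-free graph the following hold.
\begin{enumerate}[(a),nosep]
\item No vertex is mixed on each of two disjoint anticomplete connected sets.
\item Every connected bipartite induced subgraph $B$ is $2P_2$-free, so the neighborhoods on each side are nested. If $u\sim v$, $u$ is anticomplete to $B$, and $v$ is anticomplete to an edge of $B$, then $v$ is anticomplete to $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
A vertex violating (a) is mixed on an edge of each set, which gives a $P_5$. For (b), let an edge $f$ be anticomplete to an edge $e$ of $B$. Extend $e$ to a maximal connected subset $B'$ of $B$ anticomplete to $f$. A vertex of $B\setminus B'$ with a neighbor in $B'$ is mixed on $B'$. It is also mixed on $f$ when $f\subseteq B$ or $f=uv$. So $B'=B$ in these cases.
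\end{proof}

The next proof is in the spirit of the treatment of induced matchings in~\cite{CKOS}.

\begin{lemma}\label{lem:matching}
For every $k$ there is $\mu$ such that every prime $(P_5,K_k)$-free graph is $\mu P_2$-free.
\end{lemma}

\begin{proof}
Let $h\ge2$. We show that sufficiently many disjoint, pairwise anticomplete connected sets $X_i$, each containing $K_h$, yield many such sets containing $K_{h+1}$. Iterating gives the lemma.

Take the union of the $X_i$ maximal. By primality some $z_i$ is mixed on $X_i$. By maximality $z_i$ has a neighbor in another set $X_{f(i)}$. It is mixed on no other set, so it is complete to $X_{f(i)}$. By Ramsey's theorem there is a large set $I$ of indices on which the $z_i$ are independent and the relation of $z_i$ to $X_l$ depends only on whether $i<l$ or $i>l$.

Let $i,l\in I$ be distinct. If $z_i$ is complete to $X_l$ and $z_l$ is anticomplete to $X_i$, then $z_i$ is mixed on $X_i$ and on $X_l\cup\{z_l\}$, a contradiction. If both relations are complete, choose nonneighbors $v_i\in X_i$ of $z_i$; three indices then give a $P_5$ of the form $z_1,v_2,z_3,v_1,z_2$. So both are anticomplete, and $f(i)\notin I$. A neighbor of $z_l$ in $X_{f(i)}$ would be mixed on $X_i\cup\{z_i\}$ and on $X_l\cup\{z_l\}$. Hence the sets $X_i\cup\{z_i\}\cup X_{f(i)}$, $i\in I$, are as required.
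\end{proof}

Throughout, $k$ is fixed and $G$ is a $k$-vertex-critical $P_5$-free graph of large order; in particular $G$ is $K_k$-free. A quantity is {\em large} if it tends to infinity with $|G|$. A bounded number of applications of Ramsey's theorem preserves this property.

An {\em $r$-cover} of a graph with integer vertex weights $w$ is a list of $r$ independent sets such that each vertex $v$ is in at least $w(v)$ of them. The following reduction is essentially the one in~\cite{BC,BH}.

\begin{lemma}\label{lem:quotient}
Some homogeneous set $M$ of $G$ has a partition into homogeneous sets $M_v$, $v\in V(Q)$, whose quotient $Q$ is large and prime. Put $w(v)=\chi(G[M_v])$ and $r=\chi(G[M])-1\le k-1$. Then $(Q,w)$ has no $r$-cover, but it has one after any single weight is lowered by $1$.
\end{lemma}

\begin{proof}
A proper homogeneous set of a vertex-critical graph induces a vertex-critical graph of smaller chromatic number~\cite{HMRSV}. A connected graph with at least two vertices has a partition into proper homogeneous sets with a complete or prime quotient~\cite{Ga}. If there are many parts, the quotient is prime. Otherwise we apply induction on $k$ to a large part. Finally, $r$-colorings of $G[M]$ correspond to $r$-covers of $(Q,w)$, so the last assertion follows from the criticality of $G[M]$.
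\end{proof}

We fix $M,Q,w,r$ and $\mu$ from now on, and regard $Q$ as an induced subgraph of $G$.

\section{New Results}\label{sec:new}

\subsection{Rows}

A {\em row} is a sequence $X=(x^1,\dots,x^N)$ of distinct, pairwise nonadjacent vertices of $Q$, with $N$ large. Superscripts are called {\em times}. A bounded family of rows is {\em uniform} if, for any two of its rows, adjacency and equality of $x^s$ and $y^t$ depend only on whether $s<t$, $s=t$ or $s>t$. By Ramsey's theorem we can achieve this by discarding times, and we always do so.

If $x^s\sim y^t$ for all $s\ne t$, then also $x^t\sim y^t$, since otherwise $x^1,y^2,x^3,y^1,x^2$ is a $P_5$. If $x^s\not\sim y^t$ for all $s\ne t$, then also $x^t\not\sim y^t$, by Lemma~\ref{lem:matching}. So two rows are complete ($X\bowtie Y$), anticomplete ($X\perp Y$, which allows $X=Y$), or {\em linked}. Linked means $X\to Y$ or $Y\to X$, where
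\[X\to Y\quad\text{means that}\quad x^s\sim y^t\text{ for }s>t\quad\text{and}\quad x^s\not\sim y^t\text{ for }s<t.\]
We then call $(X,Y)$ a {\em link}. We treat its vertex set as connected, ignoring the possibly isolated vertices $x^1$ and $y^N$. A row is {\em mixed} on a link unless it is complete to both of its rows or anticomplete to both.

\begin{lemma}\label{lem:rules}
Uniform rows obey the following rules.
\begin{enumerate}[(R1),nosep]
\item If $X\to Y\to Z$, then $X\bowtie Z$. In particular, no three rows are pairwise linked.
\item If $X\to Y$, $X\bowtie Z$, $Y\bowtie W$, and none of the pairs $YZ$, $ZW$, $WX$ is complete, then $Y\to Z\to W\to X$.
\item If $X\to Y\to Z\to W$, then $X\bowtie W$ or $W\to X$. We call the quadruple {\em straight} or {\em closed}, respectively.
\item If $X\to Y\to Z$ and $X\to Y'\to Z$, then $Y\perp Y'$.
\item Let $X\to Y$, $X'\to Y'$, $X\perp X'$ and $Y\perp Y'$. Then either $X\to Y'$ and $X'\to Y$, in which case the two links are called {\em parallel}, or one of the pairs $XY'$, $X'Y$ is anticomplete and the other is not linked.
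\item No row is mixed on each of two anticomplete links.
\end{enumerate}
\end{lemma}

\begin{proof}
(R1) If $x^s\not\sim z^t$ for $s>t$, then $y^1,x^5,y^4,z^3,y^6$ is a $P_5$. If $x^s\not\sim z^t$ for $s<t$, then $x^5$ is mixed on $\{x^2,y^1\}$ and on $\{z^3,y^4,y^6\}$.

(R2) Otherwise the links among the four rows form an acyclic digraph. If $X\to W\to Z\to Y$, exchange the names $Y$ and $W$. There is now a topological order in which $Y$ immediately follows $X$. Choose $x,y,z,w$ with times in this order, and $x'\in X$ just after $y$. Then $x,z,x',y,w$ is a $P_5$.

Rules (R3) and (R4) follow from (R1) and (R2), and (R6) from Lemma~\ref{lem:mixed}.

(R5) Unless the links are anticomplete, their union is connected and bipartite, hence $2P_2$-free. Take $x,y$ at consecutive times, and $x',y'$ at two earlier or two later consecutive times. We can make $xy,x'y'$ both edges or both nonedges without affecting $xy'$ and $x'y$. So exactly one of $xy',x'y$ is an edge. If it is the same one for both choices of times, we have the second outcome. Otherwise both pairs are linked, and (R1) excludes $Y\to X'$ and $Y'\to X$.
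\end{proof}

For $j\in\{4,5,6\}$, a {\em $j$-ring} is a family $A_1\to\dots\to A_j\to A_1$. Its nonconsecutive rows are complete by (R1) and (R3).

\subsection{Sweeps}

A {\em sweep} of length $N$ consists of distinct vertices $d^1,\dots,d^N$ and maximal independent sets $S^\gamma_t$ of $Q$, for {\em colors} $1\le\gamma\le r$ and times $1\le t\le N$, with the following property. Each $v\ne d^t$ is in at least $w(v)$ of the sets $S^1_t,\dots,S^r_t$, and $d^t$ is in exactly $w(d^t)-1$ of them. Lemma~\ref{lem:quotient} gives a sweep of length $|Q|$, and discarding times leaves a sweep.

A sweep is {\em monotone} if every set $\{t:v\in S^\gamma_t\}$ is an initial or final segment, possibly empty. Then $v$ {\em enters} $\gamma$ if $v\in S^\gamma_N\setminus S^\gamma_1$, and {\em leaves} $\gamma$ if $v\in S^\gamma_1\setminus S^\gamma_N$. A vertex $v$ is {\em active} if fewer than $w(v)$ colors contain it at all times.

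\begin{lemma}\label{lem:monotone}
There is a monotone sweep of large length.
\end{lemma}

\begin{proof}
We treat one color at a time and omit it from the notation. A vertex of $(S_s\cap S_u)\setminus S_t$ has a neighbor in $S_t$, and that neighbor is outside $S_s\cup S_u$. So by Ramsey's theorem it suffices to exclude a long sweep in which every triple $s<t<u$ has a vertex $y(s,t,u)\in S_t\setminus(S_s\cup S_u)$.

By Ramsey's theorem again, membership of $y(s,t,u)$ at any other time depends only on which of the four intervals determined by $s,t,u$ contains that time. Record it by $e_0,e_1,e_2,e_3\in\{0,1\}$.

If $e_0=e_1=1$, fix $t,u$ at the end and vary $s$. This gives vertices $v^s$ with $v^s\in S_{s'}$ exactly when $s'\ne s$. Give each $v^s$ a neighbor in $S_s$. Many of these neighbors are pairwise nonadjacent, so we get a large induced matching, a contradiction. The case $e_2=e_3=1$ is symmetric.

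Hence $e_i=e_l=0$ for some $i\le1<l$. Fix $s$ at the start if $i=1$, fix $u$ at the end if $l=2$, and let the other parameters run through disjoint blocks of consecutive times. After discarding times we have a row $Y$ with $y^t\in S_s$ exactly when $s=t$, and we may assume that $Y$ lies in one class of a fixed $k$-coloring of $Q$. For every other class $C$, the graph $Q[Y\cup C]$ has fewer than $\mu$ nontrivial components, each with nested neighborhoods. Discarding more times, we may assume that each sequence $N(y^t)\cap C$ is monotone under inclusion. So the neighbors in $Y$ of any vertex form an initial or final segment.

For $1<s<N$, choose neighbors $x^s,z^s\in S_s$ of $y^{s-1},y^{s+1}$, respectively. Their neighborhoods in $Y$ are $\{y^1,\dots,y^{s-1}\}$ and $\{y^{s+1},\dots,y^N\}$. Choose $s'\ge s+2$ with $x^{s'}\not\sim x^s$. Then $x^{s'}$ is mixed on $\{x^s,y^1\}$ and on $\{z^s,y^{s+1},y^N\}$, a contradiction.
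\end{proof}

The next lemma produces an analogue of the propagation paths of~\cite{CGSZ}.

\begin{lemma}\label{lem:walk}
For a monotone sweep of length $N\ge2$, there is a walk $d^1=x_0,x_1,\dots,x_n$ of active vertices, with $n\ge N-1$, and there are colors $\gamma_i$ for its edges $x_ix_{i+1}$, such that
\begin{itemize}[nosep]
\item $x_i$ enters $\gamma_i$ and $x_{i+1}$ leaves $\gamma_i$;
\item if $i<l$ and $\gamma_i=\gamma_l$, then the edges $x_ix_{i+1}$ and $x_lx_{l+1}$ are disjoint, and the only possible edge between them is $x_{i+1}x_l$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $v$ be active, and suppose that $w(v)-m$ colors contain it at all times. Make $m$ copies of $v$. For the $h$th copy, let $\alpha$ be the color that $v$ leaves $h$th latest, and $p$ the last time $v$ is in $\alpha$. Let $\beta$ be the color that $v$ enters $(m+1-h)$th earliest, and $e$ the first time $v$ is in $\beta$. These colors exist, with two exceptions. One copy of $d^1$, the source, has no $\alpha$, and we put $p=0$. One copy of $d^N$, the sink, has no $\beta$, and we put $e=N+1$. At a time $t$ with $p<t<e$, fewer than $w(v)$ colors contain $v$, so $v=d^t$. Hence $e\le p+2$.

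Draw an arc from a copy $x$ to a copy $y$ if their vertices are adjacent and $\beta(x)=\alpha(y)$. Then $p(y)<e(x)\le p(x)+2$. The sink is reachable from the source: otherwise we obtain an $r$-cover by using $\beta$ on the reachable copies, using $\alpha$ on the others, and keeping every vertex in the colors that always contain it. The sink has $p\ge N-1$, so a shortest path from source to sink has at least $N-1$ arcs. Project it to $Q$.

Let $i<l$ and $\gamma_i=\gamma_l=\gamma$. Then $x_i,x_l\in S^\gamma_N\setminus S^\gamma_1$ and $x_{i+1},x_{l+1}\in S^\gamma_1\setminus S^\gamma_N$. Also $x_i\not\sim x_{l+1}$, because the path is shortest. The second property follows.
\end{proof}

\subsection{Unavoidable Subgraphs}

\begin{lemma}\label{lem:unavoidable}
For some large $n$, the graph $Q$ contains
\begin{enumerate}[(a),nosep]
\item $R_4(n)$ or a straight quadruple, whatever the value of $r$;
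\item $R_4(n)$ if $r\le4$, and $R_4(n)$ or a $5$-ring if $r=5$;
\item a $4$-ring, a $5$-ring or a $6$-ring if $r=6$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the long walk given by Lemmas~\ref{lem:monotone} and~\ref{lem:walk}, and label $x_ix_{i+1}$ by $(\gamma_i,\,i\bmod4)$. From any long subwalk we can select many disjoint pieces of a prescribed length with the same label sequence. Regard the pieces as times and apply Ramsey's theorem. We get uniform rows $\dots\to A_i\to A_{i+1}\to\cdots$, which we call a {\em chain}. A chain can be prolonged at both ends after discarding times.

Write $\ell_i$ for the link $(A_i,A_{i+1})$ and $c_i$ for its color. By Lemma~\ref{lem:walk} and (R5), links of the same color are parallel or anticomplete. So by (R1) and (R3), any four consecutive links have distinct colors, and $c_i=c_{i+4}$ implies $A_{i+4}\to A_{i+1}$.

\begin{claim}\label{clm:wind}
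If no chain has a straight quadruple of consecutive rows, then $Q$ contains $R_4(n)$ with $n$ large.
\end{claim}

\begin{proof}
We first show that in every chain $A_1,\dots,A_m$ with $m\ge4$,
\begin{equation}\label{eq:wind}
A_i\to A_l\quad\text{whenever }l\equiv i+1\pmod4 .
\end{equation}
By (R1) and (R4), this gives $A_i\bowtie A_l$ for $l\equiv i+2$, and $A_i\perp A_l$ for $l\equiv i$. The case $m=4$ holds by assumption. For a further row we have $A_m\to A_{m+1}\to A_{m-2}$, so $A_{m+1}\perp A_{m-3}$ by (R4). For $l\equiv m$, apply (R5) to $(A_l,A_{m-3})$ and $(A_m,A_{m+1})$. For $l\equiv m+2$, apply it to $(A_{m-3},A_l)$ and $(A_{m+1},A_{m-2})$. Both pairs of links are parallel, which proves~\eqref{eq:wind}.

Suppose the claim fails for a sequence of graphs of unbounded order. Choose a minimal set $\Lambda$ of labels such that their walks have arbitrarily long subwalks labeled within $\Lambda$, and work inside those subwalks. By minimality there is $m_0$ such that any $m_0$ consecutive edges carry all labels of $\Lambda$.

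Take one piece, at a middle time, of a chain with many rows. Let $V_\rho$ consist of its vertices $x_i$ with $i\equiv\rho\pmod4$. Then $V_\rho$ is independent and complete to $V_{\rho+2}$. By~\eqref{eq:wind}, $V_\rho\cup V_{\rho+1}$ lies in a connected bipartite graph, so it is $2P_2$-free.

Suppose that $x_i\sim x_{l+1}$ in this piece, where $i<l$ and $i\equiv l$. Let $i',l'$ be indices between $i$ and $l$ carrying the labels of $i$ and $l$, respectively. Since $x_i\not\sim x_{i'+1}$, nestedness gives $x_{i'}\sim x_{l+1}$. Since $x_{l'}\not\sim x_{l+1}$, it then gives $x_{i'}\sim x_{l'+1}$. If $l-i$ were sufficiently large, a chain with $m_0+1$ rows taken between $i$ and $l$ would therefore violate~\eqref{eq:wind}. So $l-i$ is bounded independently of the length of the piece.

Direct the edges from $V_\rho$ to $V_{\rho+1}$ for each $\rho$. All vertices of the piece are reachable from the first, and an arc raises the index by a bounded amount. So there is a long shortest directed path $y_0,\dots,y_{n+1}$. Let $1\le i<l\le n$ and $l-i>1$. Then $y_i\not\sim y_l$ if $l-i\equiv0,1$, and $y_i\sim y_l$ if $l-i\equiv2$. If $l-i\equiv3$, then $y_i\sim y_l$ because $y_{i-1}y_i$ and $y_ly_{l+1}$ do not form a $2P_2$. This is $R_4(n)$.
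\end{proof}

This proves (a). The other parts use the following observation.

\begin{claim}\label{clm:five}
If $\ell_0$ and $\ell_5$ are anticomplete, then $A_2\bowtie A_6$. If moreover $c_0=c_5$, then $c_1,\dots,c_6$ are distinct.
\end{claim}

\begin{proof}
The row $A_2$ is mixed on $\ell_0$ and is not anticomplete to $A_5$. By (R6) it is complete to $\ell_5$. Hence $c_6\ne c_1,c_2$. If $c_5=c_0$, then also $c_5\ne c_1$.
\end{proof}

For (b), we may assume that $A_1,\dots,A_4$ is straight. Then $c_0,\dots,c_4$ are distinct, so $r=5$, $c_5\in\{c_0,c_1\}$ and $c_{-1}\in\{c_3,c_4\}$. If $c_5=c_0$ or $c_{-1}=c_4$, the two links concerned are parallel by Claim~\ref{clm:five}, and we have a $5$-ring. Otherwise $c_5=c_1$ and $c_{-1}=c_3$. Then $A_1\perp A_5$, $A_0\perp A_4$ and $A_5\to A_2\to A_3\to A_0$. But (R5) for $\ell_0,\ell_4$ gives $A_0\perp A_5$, contrary to (R3).

For (c), suppose there is no ring. Then links of the same color at distance at most 6 are anticomplete, and their distance is 5 or 6.

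Assume $c_0=c_5$. By Claim~\ref{clm:five}, $A_2\bowtie A_6$ and $c_7\in\{c_1,c_2\}$. We show that $\ell_1$ and $\ell_7$ are anticomplete. This is clear if $c_7=c_1$. If $c_7=c_2$, then $\ell_2$ and $\ell_7$ are anticomplete, and (R5) for $\ell_1,\ell_6$ gives $A_1\perp A_7$. As $A_1$ is mixed on $\ell_2$, it is anticomplete to $\ell_7$, as required. But now $A_6$ is mixed on both $\ell_1$ and $\ell_7$, a contradiction.

So any six consecutive colors are distinct, and $\ell_i,\ell_{i+6}$ are anticomplete for all $i$. The row $A_{i+2}$ is mixed on $\ell_i$ and anticomplete to $A_{i+7}$, so $A_{i+2}\perp A_{i+6}$. Thus rows at distance 4, 5 or 6 are anticomplete, contrary to Claim~\ref{clm:five}.
\end{proof}

\subsection{Neighborhoods in a Circulant}

In this subsection and the next, $G$ is $K_5$-free. Let $\Omega=C(4n+\varepsilon,n)$ be an induced subgraph of $Q$, with $n$ large and $\varepsilon\in\{0,1\}$. Put $Z(v)=\Omega\setminus N(v)$, and call $v$ {\em attached} if $Z(v)\ne\Omega$. All constants in $O(1)$ are absolute, and {\em near} means within distance $O(1)$.

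\begin{lemma}\label{lem:interval}
Let $v$ be attached. Then $Z(v)$ is an interval with $n+\varepsilon\le|Z(v)|\le2n+3$, or else $\varepsilon=0$ and $Z(v)=\{x\}\cup[x+2,x+n-1]\cup\{x+n+1\}$ for some $x$.
\end{lemma}

\begin{proof}
We may assume $v\notin\Omega$. The set $Z=Z(v)$ meets every translate of the clique $\{0,n,2n,3n\}$, so $|Z|\ge n+\varepsilon$. We claim that
\begin{equation}\label{eq:window}
Z\cap(y-n,y+n)\text{ is independent for every }y\in\Omega\setminus Z.
\end{equation}
Suppose this fails for $y=0$. The set $B=(-n,n)\setminus\{0\}$ is connected and bipartite, so $B\subseteq Z$ by Lemma~\ref{lem:mixed}. The vertices $n,n+1,-n$ are mixed on $B$ and adjacent to $0$, hence adjacent to $v$. Now either $v,n+1,1,2n,2$ is a $P_5$ or $\{v,0,n,2n,-n\}$ is a $K_5$. This proves~\eqref{eq:window}.

So the difference between cyclically consecutive elements of $Z$ is less than $n$ (a {\em small} gap) or at least $2n-1$. As $|Z|>5$, at most one gap is not small. If $Z$ is independent, it is an interval of size $n$. Otherwise choose $x,\,x+n+d\in Z$ with $d\ge0$ minimum. Then $d\le n-2$, and~\eqref{eq:window} and minimality give
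\[Z\cap[x,x+n+d]=\{x\}\cup[x+d+1,x+n-1]\cup\{x+n+d\}.\]

If $d=0$, extend $[x,x+n]$ to a maximal interval $[b,b']\subseteq Z$. By~\eqref{eq:window} at $b-1$ and $b'+1$, neither neighboring gap is small. So $Z=[b,b']$ and $|Z|\le2n+3$.

If $1\le d\le n-3$, then~\eqref{eq:window} at $x+d$ shows that $Z$ misses $(x+d-n,x)$. Next, \eqref{eq:window} at $x-1$ shows that $Z$ misses $(x-n,x+d-n]$. So the gap before $x$ is not small, and by symmetry neither is the gap after $x+n+d$. Hence $|Z|=n-d+1$, which forces $d=1$ and $\varepsilon=0$.

If $d=n-2$, some gap equals $n-1$. By minimality so does every small gap next to such a gap. Then $|Z|\le5$, a contradiction.
\end{proof}

If $Z(v)=[\lambda,\rho]$ has at least $n+1$ vertices, the {\em core} of $v$ is the arc $[\lambda+n/2,\rho-n/2]$ of the circle $\mathbb R/(4n+\varepsilon)\mathbb Z$. If $|Z(v)|=n$, the core is the midpoint of $Z(v)$. Cores have length at most $n+2$. Two vertices are {\em antipodal} if their cores have length $O(1)$ and are near opposite points of the circle.

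\begin{lemma}\label{lem:cores}
Let $u$ be attached.
\begin{enumerate}[(a),nosep]
\item If $v\not\sim u$ is attached and $Z(u),Z(v)$ are intervals, then $Z(u)\setminus Z(v)$ is complete to $Z(v)\setminus Z(u)$.
\item Nonadjacent attached vertices are antipodal or have cores near each other (within distance $2$ if $\varepsilon=1$).
\item If $Z(u)\cap Z(v)$ contains $n+1$ consecutive vertices, then $u\not\sim v$. So adjacent attached vertices with $|Z|>n$ have disjoint cores.
\item A maximal independent set of $Q$ contains $n-O(1)$ consecutive vertices of $\Omega$, or its attached members form two nonempty groups with any two vertices from different groups antipodal.
\item There is no induced $2P_2$ with edges $xy,x'y'$ such that all four cores have large length, and the cores of $x,x'$ end and those of $y,y'$ start near one point.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may assume that the two differences $X,Y$ are nonempty; they are intervals. If $y\in Y$ is adjacent to $x'$ but not to $x$, where $x,x'\in X$ are consecutive, then $x,v,x',y,u$ is a $P_5$. By symmetry $X$ is complete or anticomplete to $Y$. In the latter case $X\cup Y$ lies in an interval of size $n$. The rest of $\Omega$ is too large to lie in $Z(u)\cap Z(v)$, so it misses both sets. Then $|Z(u)|<n$, a contradiction.

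(b) Suppose both sets are intervals. By (a) they are nested, or they share $n-1$ consecutive vertices, or they are separated by at least $n-1$ vertices on both sides. This gives the assertion. An exceptional set in Lemma~\ref{lem:interval} becomes an interval when we delete the four vertices congruent to $x+1$ modulo $n$, and this deletion leaves a copy of $C(4n-4,n-1)$. So at most two such deletions reduce to the first case.

(c) Suppose $u\sim v$. Let $J$ be a maximal interval in $Z(u)\cap Z(v)$ with $|J|>n$. Its ends are adjacent, and both vertices next to $J$ are mixed on this edge. They are therefore not mixed on $uv$, so $Z(u)=Z(v)=J$. Since $\Omega\setminus J$ is triangle-free, $|J|\ge2n$, and so $J$ is connected. Let $C$ be the component containing $uv$ of the graph induced by $\{x:Z(x)=J\}$. By primality some $z$ is mixed on $C$, and then $z$ is not mixed on $J$. If $z$ is anticomplete to $J$, the argument above gives $Z(z)=J$, so $z\in C$. If $z$ is complete to $J$, then $z$ and a nonneighbor in $C$ violate (b).

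(d) If the set contains an antipodal pair, (b) gives the second outcome. Otherwise its cores pairwise intersect after each is extended by $O(1)$. Pairwise intersecting arcs shorter than a third of the circle have a common point. So the set is anticomplete to $n-O(1)$ consecutive vertices, and it contains them by maximality.

(e) Call the point $\pi$. For a suitable constant $c$, the vertex of $\Omega$ closest to $\pi-n/2-c$ is mixed on both edges.
\end{proof}

\subsection{$K_5$-Free Graphs}

We now prove Theorem~\ref{thm:K5}. The chromatic number of $(P_5,K_5)$-free graphs is bounded~\cite{Gy}, so it suffices to treat a fixed $k$. Call $v\in V(Q)$ {\em heavy} if $w(v)\ge2$, and {\em light} otherwise. If $v$ is heavy, then $M_v$ contains an edge. So no $K_4$ of $Q$ has a heavy vertex, and no triangle has two.

\medskip
\noindent{\bf The first step: find $C(4n,n)$.}
Take a long monotone sweep and keep every $(r\mu+1)$th time. Apply Lemma~\ref{lem:walk} to the original times from one kept time $t$ to the next. By Lemma~\ref{lem:matching}, two of the first $r\mu+1$ edges of the resulting walk have the same color and are joined by an edge $x_{i+1}x_l$. So we obtain a closed walk $x_{i+1},\dots,x_l$ of bounded length for each $t$.

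After discarding and renumbering times, these closed walks form uniform rows $A_1,\dots,A_j$, with indices modulo $j$. We also arrange that weights are constant on each row, and that membership of $a_i^s$ in $S^\gamma_t$ depends only on $i$, $\gamma$ and the order of $s$ and $t$. Say that a row $X$ {\em enters} ({\em leaves}) $\gamma$ if, for $s\ne t$, we have $x^s\in S^\gamma_t$ exactly when $s<t$ ($s>t$). Our rows have two properties.
\begin{enumerate}[(T1),nosep]
\item $a_i^t\sim a_{i+1}^t$, and some color $\gamma_i$ is entered by $A_i$ and left by $A_{i+1}$. Hence $\ell_i=(A_i,A_{i+1})$ is a link.
\item $a_i^t$ lies on the walk constructed from $d^t$. In particular, if $a_i^t$ is light, no color contains it at both times $t$ and $t+1$.
\end{enumerate}
Among cyclic sequences of these rows satisfying (T1), take one with $j$ minimum. By (R1), $j\ge4$.

If $X$ enters $\gamma$ and $Y$ leaves it, then
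\begin{equation}\label{eq:edge}
\text{each vertex of $S^\gamma_t$ is anticomplete to $\{x^{t-1},y^{t-2}\}$ or to $\{x^{t+2},y^{t+1}\}$}\quad(4\le t\le N-3),
\end{equation}
according as it lies in $S^\gamma_1$ or in $S^\gamma_N$.

\begin{claim}\label{clm:parallel}
No two of $\ell_1,\dots,\ell_j$ are parallel.
\end{claim}

\begin{proof}
Let $\ell_i=(X,Y)$ be parallel to $\ell_l$, and put $Z=A_{l+1}$. Let $e$ be one of the edges $x^3y^2$ and $x^6y^5$. The vertices $z^7,z^9,\dots$ are anticomplete to $e$, and any two of them are distinguished by a vertex of $X$ that is mixed on $e$. So they lie in different components of the set of vertices anticomplete to $e$. By Lemma~\ref{lem:matching}, one of them is isolated in this set for both choices of $e$. By~\eqref{eq:edge} it has no neighbor in $S^{\gamma_i}_4$, so it belongs to $S^{\gamma_i}_4$. Uniformity and $X\to Z$ now show that $A_{l+1}$ leaves $\gamma_i$. Likewise $A_{i+1}$ leaves $\gamma_l$.

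The union of the two links is $2P_2$-free, so $a_i^t\sim a_{l+1}^t$ or $a_l^t\sim a_{i+1}^t$. Either edge gives a shorter cyclic sequence.
\end{proof}

\begin{claim}
$j=4$.
\end{claim}

\begin{proof}
If $j=5$, then $a_1^t,\dots,a_5^t$ form a $K_5$. Suppose $j\ge6$. Rows with no anticomplete pair and no directed cycle of links have a transversal clique: choose times in reverse topological order.

Three consecutive closed quadruples would give parallel links at distance 4, by (R4) and (R5). So every row lies in a straight quadruple, and therefore all rows are light. Next we show that
\begin{equation}\label{eq:N}
A_i\text{ is anticomplete neither to }\ell_{i+4}\text{ nor to }\ell_{i-5}.
\end{equation}
The two assertions are exchanged by reversing time. So suppose that $A_1$ is anticomplete to $B=\ell_5$. Let $z=a_1^s$, with $s$ away from both ends. By (T2), $z$ is missing from $S^{\gamma_5}_4$ or from $S^{\gamma_5}_{N-3}$, so it has a neighbor $p$ in that set. By~\eqref{eq:edge} and Lemma~\ref{lem:mixed}(b), $p$ is anticomplete to $B$. The row $A_4$ is mixed on $B$. If $A_4\to A_1$, then the edges $zp$ for alternate values of $s$ lie in different components of the set of vertices anticomplete to $B$, contrary to Lemma~\ref{lem:matching}. Hence $A_1\bowtie A_4$.

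Every neighbor of $z$ that is mixed on $B$ is adjacent to $p$. Moreover, suppose that $v'\sim p$, that $v'$ has a neighbor $y$ and a nonneighbor $y'$ in one row of $B$, and that $v\not\sim v'$ is complete to $B$. Then $v\sim p$, since otherwise $p,v',y,v,y'$ is a $P_5$. Choose $a_2,a_3,a_4$ in $A_2,A_3,A_4$ at times $s-1,s-2,s-3$. With $z$ they form a $K_4$, and none of them is anticomplete to $B$. The two observations show that $p$ is adjacent to the vertices of $A_4$ with times close to $s$, and then to those of $A_3$. If $a_2$ is mixed on $B$, then $p\sim a_2$. If $a_2$ is complete to $B$, then $A_6\to A_3$, since otherwise $A_2,\dots,A_6$ give a $K_5$. So again $p\sim a_2$, using $v'=a_3^s$. We have found a $K_5$, which proves~\eqref{eq:N}.

Now let $A_1,\dots,A_4$ be any straight quadruple. As there is no $K_5$, every row $X$ is anticomplete to one of these four, or satisfies $A_l\to X\to A_i$ for some $1\le i<l\le4$ with $l-i\ge2$. Together with (R1) and (R3), this gives:
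\begin{itemize}[nosep]
\item $A_5\perp A_1$, or $A_5\to A_1$, or $A_5\to A_2$;
\item $A_6\perp A_1$ or $A_6\perp A_2$, and not both by~\eqref{eq:N};
\item $A_7$ is anticomplete to one of $A_1,A_2,A_3$, or $A_3\to A_7\to A_1$.
\end{itemize}

Suppose $A_6\perp A_2$. By~\eqref{eq:N}, $A_7$ is not anticomplete to $A_2$. If $A_7\perp A_3$, then $\ell_2$ and $\ell_6$ are parallel by (R3) and (R5). So $A_7\perp A_1$ or $A_7\to A_1$. Now (R1) shows that neither $A_1,A_6$ nor $A_2,A_7$ are linked, so both pairs are complete. Then $(A_1,A_2,A_6,A_7)$ violates (R2).

Hence $A_6\perp A_1$, and by~\eqref{eq:N} $A_5$ is not anticomplete to $A_1$. If $A_5\to A_2$, then (R1) gives $A_1\bowtie A_5$ and $A_2\bowtie A_6$, and $(A_1,A_2,A_5,A_6)$ violates (R2). So $A_5\to A_1$, and $A_2,\dots,A_5$ is straight by (R1). The same argument for this quadruple gives $A_7\perp A_2$ and $A_6\to A_2$. Thus $\ell_1$ and $\ell_6$ are parallel, contrary to Claim~\ref{clm:parallel}.
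\end{proof}

Let $n$ be the number of times. Placing $a_i^t$ at $in-t$, for $i\in\mathbb Z_4$, identifies the four rows with $\Omega=C(4n,n)$.

\medskip
\noindent{\bf The second step: only four colors move along $\Omega$.}
A color has {\em type $i$} if $A_i$ enters it and $A_{i+1}$ leaves it. At time $t$ such a color contains the interval $(in-t,(i+1)n-t)$, whose midpoint we call $\pi_i(t)$. Let $m_i\ge1$ be the number of colors of type $i$. Let $T$ be the set of times in $[n/4,3n/4]$, and let $L$ be the set of attached vertices whose cores have length at least $n/5$. By Lemma~\ref{lem:cores}(c), $L$ is anticomplete to the unattached vertices.

\begin{claim}\label{clm:L}
Let $t\in T$. If $\gamma$ has type $i$, then every attached vertex of $S^\gamma_t$ lies in $L$, and its core passes near $\pi_i(t)$. If $\gamma$ has no type, then $S^\gamma_t\cap L=\emptyset$. If also $t+1\in T$, then $d^t\in L$.
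\end{claim}

\begin{proof}
Let $\gamma$ have type $i$. A vertex $v\in S^\gamma_t$ is also in $S^\gamma_1$ or $S^\gamma_n$. So $Z(v)$ contains two of the intervals above, whose union has at least $5n/4-2$ vertices. This gives the first assertion.

If $S^\gamma_t$ meets $L$, then it contains $n-O(1)$ consecutive vertices of $\Omega$, by Lemma~\ref{lem:cores}(d). The vertices of $\Omega$ are light, so by (T2) and uniformity $S^\gamma_t$ never contains both $a_i^{t-1}$ and $a_i^{t+1}$. Since $t\in T$, the interval therefore includes, for some $i$, vertices of $A_i$ earlier than $t$ and vertices of $A_{i+1}$ later than $t$. So $\gamma$ has type $i$.

Finally, follow the walk in (T2) backwards from $a_0^t\in L$ to $d^t$. Each of its edges $xy$ has $y\in S^\gamma_t$ and $x\in S^\gamma_{t+1}$ for some $\gamma$. If $y\in L$, then $\gamma$ has a type and $x$ is attached, so $x\in L$.
\end{proof}

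It follows that
\begin{equation}\label{eq:nocover}
(Q[L],w)\text{ has no }(m_0+m_1+m_2+m_3)\text{-cover}.
\end{equation}
Indeed, substituting such a cover for the parts in $L$ of the colors with a type, at a middle time, would give an $r$-cover of $Q$.

Let $I_i(t)$ be the set of vertices of $L$ whose cores contain $\pi_i(t)$; it is independent. Let $v\in L$. For every $t\in T$ with $v\ne d^t$, the core of $v$ passes near some $\pi_i(t)$. As $t$ ranges over $T$, these points trace four arcs of length $n/2$ separated by gaps of length $n/2$. The core has length at most $n+2$, so there are two possibilities, each up to $O(1)$. Either the core meets only the $i$th arc and contains it, and we put $\tau=0$. Or it equals $[\pi_{i-1}(\tau),\pi_i(\tau)]$ for some $i$ and some $\tau\in T$. Call $i$ the {\em index} of $v$ and $\tau$ its {\em switching time}.

There is thus an absolute constant $c$ with the following property for all $t\in[n/3,2n/3]$. If $t\ge\tau+c$, then $v\in I_i(t)$ and only colors of type $i$ contain $v$ at time $t$. If $t\le\tau-c$, the same holds with $i-1$ in place of $i$.

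\begin{claim}\label{clm:one}
$m_i=1$ for all $i$.
\end{claim}

\begin{proof}
Choose seven time windows of length $12c$ well inside $[n/3,2n/3]$ and far from each other. We claim that in some window all heavy vertices of $L$ that switch there have the same index. Otherwise two windows exhibit the same pair of indices. We then find a heavy vertex of index $i$ switching in the later window, and one of index $i+1$ or $i+2$ switching in the earlier window. Their cores are far apart, so they are adjacent. They also have a common neighbor: $a_{i+2}^1$ in the first case, and $a_{i+1}^s$ with $s$ midway between the windows in the second. This is impossible.

Write this window as $(s_0-c,s_5+c)$, where $s_h=s_0+2hc$. A vertex of index $i$ switching in it has weight at most $\min(m_{i-1},m_i)$. So if the claim fails, we can shift the indices so that $m_0\ge2$ and all heavy vertices switching in the window have index 1. Take the sets
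\[I_0(s_0)\ (m_0-1\text{ times}),\quad I_1(s_1),\quad I_2(s_2),\quad I_3(s_3),\quad I_0(s_4),\quad I_1(s_5)\ (m_1-1\text{ times}).\]
A vertex $v$ of index $i$ switching before the window lies in $m_i\ge w(v)$ of them. One switching after the window lies in $m_{i-1}\ge w(v)$ of them. A light vertex of index $i\in\{1,2,3,4\}$ lies in $I_{i-1}(s_{i-1})$ or in $I_i(s_i)$. A heavy vertex switching in the window lies in $m_1$ of the sets if $\tau\le s_1-c$, in $m_0$ if $\tau\ge s_4+c$, and otherwise in $m_0+m_1-2$. Each of these numbers is at least its weight. This contradicts~\eqref{eq:nocover}.
\end{proof}

Consequently all vertices of $L$ are light and $Q[L]$ is not 4-colorable, while $Q[L]-d^t$ is 4-colorable for $t\in T$.

\medskip
\noindent{\bf The third step: find $G(q,4)$.}
We rotate colors, as in the arguments of Minty~\cite{Mi} and Tuza~\cite{Tu}. Let $t=\lfloor n/2\rfloor$, $x_0=d^t$ and $\pi_i=\pi_i(t)$. The switching time of $x_0$ is near $t$. Otherwise, for some $i$, its core would meet the cores of all attached members of $S^{\gamma_i}_t$, and maximality would put $x_0$ in that set. So we may assume that the core of $x_0$ is $[\pi_0,\pi_1]$ up to $O(1)$.

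Partition $L\setminus\{x_0\}$ into sets $L_i\subseteq S^{\gamma_i}_t$, $i\in\mathbb Z_4$. Direct the edges from $x_0$ to $L_1$ and from $L_i$ to $L_{i+1}$. Some neighbor of $x_0$ in $L_0$ is reachable from $x_0$. If not, moving each reachable vertex from $L_i$ to $L_{i+1}$ and adding $x_0$ to $L_1$ would 4-color $Q[L]$. Let $x_0,x_1,\dots,x_{4q}$ be a shortest directed path to such a neighbor, and put $x_{4q+1}=x_0$. The core of $x_h$ passes near $\pi_h$ and ends before the core of $x_{h+1}$ starts.

\begin{claim}
The vertices $x_0,\dots,x_{4q}$ induce $G(q,4)$.
\end{claim}

\begin{proof}
By minimality, $x_h\not\sim x_l$ when $0\le h<l\le4q$, $l-h\equiv0,1\pmod4$ and $l-h\notin\{1,4q\}$. We must show that all other pairs are adjacent.

Suppose $x_h\not\sim x_l$, where $0\le h,l\le4q+1$ and $l-h\equiv2$. The two cores are near each other. After possibly exchanging $h$ and $l$, they are $[\pi_h,\pi_{h+1}]$ and $[\pi_{h+1},\pi_{h+2}]$ up to $O(1)$. Comparing with the core of $x_0$ shows that $h<4q$ and $l>1$. So $x_{h+1}$ and $x_{l-1}$ both lie in $L_{h+1}$. Their cores start and end near $\pi_{h+1}$, respectively, and hence overlap the cores of $x_l$ and $x_h$. Then $x_hx_{h+1}$ and $x_{l-1}x_l$ violate Lemma~\ref{lem:cores}(e).

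Suppose $x_h\not\sim x_l$, where $1\le h<l\le4q$ and $l-h\equiv3$. The cores of $x_1$ and $x_{4q}$ are far apart, so $(h,l)\ne(1,4q)$. Thus $x_{h-1}x_h$ and $x_lx_{l+1}$ form an induced $2P_2$. By Lemma~\ref{lem:cores}(b), the core of $x_h$ starts at most $O(1)$ after that of $x_l$ ends, and the same holds for $x_{l+1}$ and $x_{h-1}$. So all four of these endpoints are near one point, again contrary to Lemma~\ref{lem:cores}(e).
\end{proof}

Call this copy $\Omega'$. It contains $d^t$ for every $t\in T$, so $q$ is large. If $r=4$, then $G[M]=\Omega'$ by criticality. A vertex outside $M$ with a neighbor in $M$ would create a $K_5$, so $G=G(q,4)$, as desired.

\medskip
\noindent{\bf The final step: exclude a fifth color.}
Suppose $r\ge5$. Let $S=S^\gamma_t$, where $t=\lfloor n/2\rfloor$ and $\gamma$ has no type. Then $S\cap L=\emptyset$.

From now on $Z(v)$ and cores refer to $\Omega'=C(4q+1,q)$. Since $\varepsilon=1$, Lemmas~\ref{lem:interval} and~\ref{lem:cores}(c) and the connectivity of $Q$ show that every vertex has a neighbor in $\Omega'\subseteq L$. So every vertex is also attached to $\Omega$, and the four sets $S^{\gamma_i}_t$ lie in $L$. We will 5-color $Q[L\cup S]$. Substituting the five classes for these four sets and $S$ then gives an $r$-cover of $Q$, a contradiction.

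The new cores of vertices $v\in L$ still have large length. Indeed, by monotonicity there is an $i$ with $v\in S^{\gamma_i}_s$ for at least $n/5$ times $s\in T$. For each of them, $S^{\gamma_i}_s\cap\Omega'$ is one of the four intervals of size $q$ that partition $\Omega'-d^s$. A given interval arises for at most four values of $s$, so $|Z(v)|\ge q+n/20-1$.

Since $S$ misses $\Omega'$, Lemma~\ref{lem:cores}(d) splits it into two antipodal groups $U_0$ and $U_1$. By Lemma~\ref{lem:cores}(a), the intervals $\bigcup_{u\in U_0}Z(u)$ and $\bigcup_{u\in U_1}Z(u)$ are complete to each other. Their sizes are at least $q+1$ and sum to at most $2q+3$. So we may assume
\[Z(u)=[0,q]\ \text{ for }u\in U_0,\qquad Z(u)\subseteq[2q,3q+1]\ \text{ for }u\in U_1.\]
This situation is preserved by the reflection $x\mapsto q-x$.

The vertices of $L\cup U_0$ whose cores contain $q/2$ are independent and include $U_0$. Extend them to a maximal independent subset $I$ of $L\cup U_0$, and let $F=(L\cup U_1)\setminus I$. Cut the circle at $q/2$, and direct each edge of $Q[F]$ from the earlier core to the later one. This orientation is acyclic. If it has no directed path on five vertices, then coloring each vertex by the length of a longest path ending there uses four colors, and we are done.

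So let $y_1,\dots,y_5$ be a directed path. At most one of its vertices is in $U_1$. By Lemma~\ref{lem:cores}(b), its vertices are pairwise adjacent, except possibly for the pair $y_1,y_5$ and a pair $y_{h-1},y_{h+1}$ with $y_h\in U_1$.

If $y_4$ or $y_5$ is in $U_1$, then that vertex, its three predecessors and the vertex $0$ of $\Omega'$ form a $K_5$. By reflection, $y_1,y_2\notin U_1$. If $y_3\in U_1$ and $Z(y_3)=[2q,3q]$, then $\{y_1,y_2,y_3,3q+1,0\}$ is a $K_5$; the case $Z(y_3)=[2q+1,3q+1]$ is its reflection. Two cases remain.
\begin{enumerate}[(i),nosep]
\item All five vertices lie in $L$.
\item $y_3\in U_1$ and $Z(y_3)=[2q,3q+1]$. Here the cores of $y_2$ and $y_4$ are at distance at least 3, so $y_2\sim y_4$.
\end{enumerate}
In both cases $y_1\not\sim y_5$, as there is no $K_5$. So the core of $y_1$ starts, and that of $y_5$ ends, near the cut.

If $y_1$ has a neighbor $u\in U_0$, then $\{u,y_1,y_2,y_3,y_4\}$ in case (i), or $\{u,y_1,y_2,3q,4q\}$ in case (ii), is a $K_5$. By reflection, $y_5$ has no neighbor in $U_0$ either. So $y_1$ and $y_5$ have neighbors $z$ and $z'$, respectively, in $I\cap L$. These are anticomplete to $U_0$, so their cores pass near the cut. Hence the core of $z$ ends near the cut and overlaps that of $y_5$, while the core of $z'$ starts near the cut and overlaps that of $y_1$. Now $zy_1$ and $y_5z'$ violate Lemma~\ref{lem:cores}(e). This completes the proof of Theorem~\ref{thm:K5}.\qed

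\section{The Classification}\label{sec:class}

Call $H$ {\em linear} if there is a map $f:V(H)\to\mathbb R$ such that $u\sim v$ exactly when $|f(u)-f(v)|\ge1$. Equivalently, $\overline H$ is a unit interval graph.

\begin{lemma}\label{lem:embed}
Let $H$ be a fixed graph and $j\ge4$.
\begin{enumerate}[(a),nosep]
\item If $H\in\R_j$ is not linear, then $H$ has no universal vertex and contains an antihole of length greater than $j$.
\item If $H$ is linear and $K_{m+1}$-free, then it is contained in any rows $A_1\to\dots\to A_m$ whose nonconsecutive members are complete. In particular, linear $K_4$-free graphs belong to $\R_j$.
\item If $j\le6$ and $H\in\R_j$ is $K_j$-free, then every $j$-ring contains $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Place $H$ in $C(jq+1,q)$. If some gap between cyclically consecutive vertices of $H$ is at least $q$, cutting the circle there shows that $H$ is linear. Otherwise $H$ has no universal vertex, and $\overline H$ has a closed walk whose steps, taken in $(-q,q)$, have nonzero sum. A shortest such walk is an induced cycle. Its sum is a multiple of $jq+1$, so it has more than $j$ steps.

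(b) Scale and perturb $f$ so that no two values differ by an integer. Partition $V(H)$ greedily: $V_i$ consists of the remaining vertices whose values exceed the least remaining value by less than 1. The first vertices of the parts form a clique, so there are at most $m$ parts. Each part is independent, and nonconsecutive parts are complete. Send $v\in V_i$ to $A_i$, ordering the times by $i-f(v)$. For $u\in V_i$ and $v\in V_{i+1}$, the vertex $u$ is later than $v$ exactly when $u\sim v$. For the last assertion, use the sequences $(2js+i)_s$, $i=1,2,3$, in $R_j(n)$.

(c) Place $H$ in $R_j(n)$. Its maximal runs of consecutive integers have fewer than $j$ elements. List the runs in increasing order, with each run reversed. Send the vertex $h$ to $A_{h\bmod j}$, with its position in this list as its time. If $l\equiv h+1\pmod j$, then $h$ is later than $l$ exactly when $l\le h+1$, that is, when $h\sim l$.
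\end{proof}

Members of $\R_4$ are 4-colorable. So Lemmas~\ref{lem:unavoidable}(a) and~\ref{lem:embed}(b) give the following.

\begin{lemma}\label{lem:linear}
If $H\in\R_4$ is linear, then for every $k$ there are finitely many $k$-vertex-critical $(P_5,H)$-free graphs.\qed
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Suppose $H\notin\R_j$ for some $4\le j\le k-1$. If $H$ has no universal vertex, add $k-1-j$ universal vertices to $G(q,j)$. For all large $q$, the result is $k$-vertex-critical and $(P_5,H)$-free by Theorem~\ref{thm:CH}. If $H$ has a universal vertex, then it is $K_4$-free by hypothesis. By Lemma~\ref{lem:embed}(b) it is not linear, so $H\notin\R_{k-1}$ by Lemma~\ref{lem:embed}(a). We can then use the graphs $G(q,k-1)$.

Conversely, let $H\in\R_4\cap\dots\cap\R_{k-1}$. We show that $Q$ contains $H$. By Lemma~\ref{lem:linear} we may assume that $H$ is not linear, so it contains an antihole of length at least $k$. Antiholes of length at least 9 are not 4-colorable, and $\overline{C_8}$ contains $K_4$. So either $k\le6$, or $k=7$ and $H$ is $K_4$-free.

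If $r\le5$, then by Lemma~\ref{lem:unavoidable}(b) either $Q$ contains $R_4(n)$ with $n$ large, or $r=5$ and $Q$ contains a $5$-ring. In the latter case $H\in\R_5$ and $H$ is $K_5$-free, so Lemma~\ref{lem:embed}(c) applies. If $r=6$, then $k=7$ and $H$ is $K_4$-free, and we apply Lemmas~\ref{lem:unavoidable}(c) and~\ref{lem:embed}(c).
\end{proof}

For $j<h<2j$ and large $q$, a set of $h$ almost equally spaced vertices of $G(q,j)$ induces $\overline{C_h}$. On the other hand, $\overline{C_h}\notin\R_j$ for $4\le h\le j$, by Lemma~\ref{lem:embed}(a). So for $h\in\{5,6,7\}$ and $H=\overline{C_h}$, Theorem~\ref{thm:general} gives finiteness exactly when $k\le h$.

\begin{proof}[Proof of Theorem~\ref{thm:five}]
If $H$ contains $2P_2$ or $P_1+K_3$, use Theorem~\ref{thm:CH}. The case $H=C_5$, known from~\cite{CH,HMRSV}, was recovered above. For $H=K_5$, the graphs $G(q,4)$ with $q\ge2$ settle $k=5$, and Theorem~\ref{thm:K5} settles $k\ge6$.

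In every other case $\overline H$ has no claw and no induced cycle of length at least four. The other minimal graphs that are not unit interval graphs are the net and the 3-sun~\cite{Ro,We}, and both have six vertices. So $H$ is linear. If $H$ is $K_4$-free, then $H\in\R_4$ by Lemma~\ref{lem:embed}(b). Otherwise $H$ consists of a $K_4$ and a vertex with two or three neighbors in it, and both of these graphs are contained in $R_4(6)$. Lemma~\ref{lem:linear} completes the proof.
\end{proof}

We have not classified all pairs $(k,H)$. By the proofs above, every remaining pair with $k\ge5$ has $K_4$ contained in $H$ and falls under the following question.

\medskip
\noindent{\bf Problem.} Decide finiteness when $H$ has at least six vertices and a universal vertex, and when $k\in\{7,8\}$ and $H\in\R_4\cap\dots\cap\R_{k-1}$ contains $\overline{C_7}$ or $\overline{C_8}$.

\end{document}
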